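# Fast quenches of interacting spin systems: the saturated and pre-saturated regimes without integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kibble-Zurek scaling describes slow passages through a critical point and fails for fast ones. In the free-fermion Ising chain, Kou and Li found that fast ramps divide into a saturated and a pre-saturated regime, and they suggested that the same may hold without integrability. We prove this for spin-1/2 systems with arbitrary few-body interactions of bounded strength per site, in any dimension, with errors uniform in the system size. One Fresnel function describes the crossover between the two regimes. In the pre-saturated regime the defect density is a convergent series in the square root of the quench time $\tau_Q$, up to a sharp error $O(g_i^{-3}\tau_Q^{-1})$, where $g_i$ is the initial field. We evaluate the series through $\tau_Q^{3/2}$ for the Ising model on every regular graph. The turning point scales as $g_i^{-2}$ for all critical exponents, so the adiabatic-impulse estimate $g_i^{-1-z\nu}$ fails at large $g_i$ unless $z\nu=1$. Finally, we treat the defect statistics, the kink-kink correlation and the coherent oscillation after the ramp.

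## I. Introduction

A system driven slowly through a continuous phase transition is left with defects. The Kibble-Zurek (KZ) mechanism [1,2] relates their density to the quench time by $n\propto\tau_Q^{-d\nu/(1+z\nu)}$, where $d$ is the dimension and $z,\nu$ are critical exponents. For fast driving this law gives way to a plateau. When the quench stays close to the critical point, the plateau and its onset are again governed by $z$ and $\nu$ [3,4].

Ramps that begin at a large transverse field $g_i$ have more structure. For the Ising chain, Kou and Li [5] found a saturated (S) regime $\tau_Q<g_i^{-2}$, in which $n$ lies below its sudden-quench value by $g_i^3\tau_Q^2/6$. They also found a pre-saturated (PS) regime $g_i^{-2}<\tau_Q<1$, in which $n\simeq\frac12-\frac14\sqrt{\pi\tau_Q}$. Grabarits, Balducci and del Campo [6] later expanded the chain solution at $g_i=\infty$ through order $\tau_Q^2$ and obtained the kink statistics. Both works rely on free fermions. The extension to nonintegrable systems was proposed in Ref. [5] on the basis of the adiabatic-impulse (AI) approximation.

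For interacting systems, fast ramps have been studied by low-order perturbation theory [7,8]. The closest result is that of Gyhm *et al.* [8], who obtained the $\tau_Q^{1/2}$ term for general Ising couplings from the first order of the Dyson series. They found that the second order diverges, and their approximation is not controlled in the thermodynamic limit.

Here we establish both regimes for general interacting spin systems. We derive a crossover formula valid through third order with a uniform remainder. We then show that the PS expansion of observables converges, and we determine how strongly it depends on the initial field. The proofs adapt three existing tools: local dressing transformations [9], the counting of excitations used for mean-field limits [10], and the Kirkwood-Thomas ansatz [11].

Section II reconsiders the AI estimate, and Sec. III defines the models. Section IV gives the defect density and the turning points. Sections V and VI treat correlations and oscillations, and Sec. VII summarizes. The proofs are in the appendices.

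## II. Adiabatic-impulse approximation

In the AI picture, the state freezes when the inverse gap equals the time left before the critical point $g_c$ is reached. A gap $\propto|g-g_c|^{z\nu}$ gives a freezing field $\hat g-g_c\sim\tau_Q^{-1/(1+z\nu)}$. Saturation sets in when $\hat g$ exceeds $g_i$, which led Ref. [5] to

$$(\tau_Q^{\rm S})_{\rm AI}\sim|g_i-g_c|^{-1-z\nu}.\tag{1}$$

For $\tau_Q\ll1$, however, $\hat g$ lies far outside the critical region. There the gap is proportional to $g$, so $\hat g\sim\tau_Q^{-1/2}$. This suggests the scaling variable and the small parameter

$$y=g_i^2\tau_Q,\qquad \varepsilon=g_i^{-1}+\tau_Q^{1/2}.\tag{2}$$

This argument only motivates the variables, and no derivation below uses it. The ramp lasts a time $g_i\tau_Q$, which is unbounded in the PS regime, so a short-time expansion would not suffice.

## III. Spin systems and quench protocol

We consider $N$ spins with the Hamiltonian

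$$H(g)=V-g\sum_j\sigma_j^z=2gZ+V+\text{const}.\tag{3}$$

Here $Z=\sum_ja_j^\dagger a_j$, and $a_j^\dagger$ flips spin $j$ out of the polarized state $|0\rangle$. For a set of sites $A$, let $a_A=\prod_{j\in A}a_j$. Every operator has a unique expansion $W=\sum_{A,B}w_{AB}\,a_A^\dagger a_B$ in monomials with supports $A\cup B$. We call $W$ *$k$-body* if all supports have at most $k$ sites, and we define

$$\|W\|_\ell=\frac{|w_{\emptyset\emptyset}|}{N}+\max_j\sum_{A\cup B\ni j}e^{\ell|A\cup B|}\,|w_{AB}|.\tag{4}$$

**We assume that $V$ and the measured observable $\mathcal O$ are Hermitian and $k$-body, with $\|V\|_0,\|\mathcal O\|_0\le J$.** Unless stated otherwise, constants $C,c_0>0$ and the symbol $O(\cdot)$ depend only on $k$ and $J$. The class includes disorder, frustration, longitudinal fields, XYZ exchange and summable long-range couplings, on any graph.

The system starts in a ground state of $H(g_i)$ and follows

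$$g(t)=-t/\tau_Q,\qquad -g_i\tau_Q\le t\le0.\tag{5}$$

A nonzero final field can be absorbed into $V$. We write $n=\langle\mathcal O\rangle/N$ at $t=0$. Its value at $\tau_Q=0$ is $n_{\rm su}$, and $n_0=\langle0|\mathcal O|0\rangle/N$.

Defects are counted by their energy, $\mathcal O=\mathcal N=\alpha V+\text{const}$ with $\alpha>0$. Our main example is the Ising model on a graph of degree $\zeta$,

$$V=-\sum_{\langle ij\rangle}\sigma_i^x\sigma_j^x,\qquad \mathcal N=\frac1\zeta\sum_{\langle ij\rangle}(1-\sigma_i^x\sigma_j^x),\tag{6}$$

for which $n$ is the fraction of broken bonds. We denote by $p_3$ and $p_4$ the mean numbers of triangles and four-cycles through a bond. The chain of Ref. [5] has $\zeta=2$ and $p_3=p_4=0$.

## IV. Quench dynamics

### A. Crossover formula

Our first result, proved in Appendix A, holds for all $N$, $g_i>0$ and $\tau_Q>0$:

$$\boxed{\,n=n_0+\sum_{m=1}^3\frac{F_m(y)}{g_i^m}+O(\varepsilon^4),\qquad |F_m(y)|\le C(1+y)^{m/2}.}\tag{7}$$

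The $m$th term is therefore $O(\varepsilon^m)$. The leading function is

$$F_1(y)=-\sum_{q=1}^k\frac{\operatorname{Re}[\Gamma_q\,\mathcal F(qy)]}{q},\qquad \Gamma_q=\frac{\langle0|\mathcal O\,\Pi_qV|0\rangle}{N},\tag{8}$$

where $\Pi_q$ projects on the states with $q$ flipped spins, and

$$\mathcal F(v)=e^{-iv}+2iv\int_0^1e^{-ivu^2}du=1+\int_0^1\frac{1-e^{-ivu^2}}{u^2}\,du.\tag{9}$$

The model enters $F_1$ only through the numbers $\Gamma_q$. Equation (9) can also be written as $\mathcal F(v)=\sqrt{i\pi v}+\int_1^\infty u^{-2}e^{-ivu^2}du$. Hence

$$\operatorname{Re}\mathcal F=1+\frac{v^2}{6}+O(v^4),\qquad \mathcal F=\sqrt{i\pi v}+\frac{e^{-iv}}{2iv}+O(v^{-2})\tag{10}$$

for small and large $v$, respectively. Moreover, $\operatorname{Re}\mathcal F'(v)=\int_0^1\sin(vu^2)\,du$ is positive for $v>0$, by the positivity of the Fresnel sine integral.

For $\mathcal O=\mathcal N$ we have $\Gamma_q=\alpha\|\Pi_qV|0\rangle\|^2/N\ge0$. The sum $\sum_q\Gamma_q$ is $\alpha$ times the variance of $V$ per site in $|0\rangle$. Both regimes below have nonzero amplitudes whenever this sum stays bounded away from zero.

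For the Ising model only $\Gamma_2=1/2$ is nonzero. Appendix C gives the second order as well:

$$n=\frac12-\frac{\operatorname{Re}\mathcal F(2y)}{4g_i}-p_3\,\frac{|\mathcal F(2y)|^2+2\cos2y}{16g_i^2}+O(\varepsilon^3).\tag{11}$$

The chain and the honeycomb, square and cubic lattices thus share one crossover curve up to $O(\varepsilon^3)$.

### B. Saturated regime

For very small $y$, the change of $n$ is below the remainder in Eq. (7), so a separate estimate is needed. Appendix A5 shows that for $\mathcal O=\mathcal N$, $y\le1$ and $g_i\ge C$,

$$n_{\rm su}-n=g_i^3\tau_Q^2\Big[\frac16\sum_qq\,\Gamma_q+O(y^2+g_i^{-1})\Big].\tag{12}$$

For the Ising model, the coefficient $1/6$ found for the chain [5] holds on every regular graph.

### C. Pre-saturated regime

Our second result is proved in Appendix B. There is a $\tau_0>0$, depending only on $k$ and $J$, such that for $\tau_Q\le\tau_0$ and all $N$ and $g_i$,

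$$\boxed{\,n=n_0+\sum_{m=1}^\infty b_m\tau_Q^{m/2}+O\Big(\frac1{g_i^3\tau_Q}\Big),\qquad |b_m|\le C^m.}\tag{13}$$

The series converges, and its coefficients do not depend on $g_i$. Because the error is uniform in $N$, the order of the limits $g_i\to\infty$ and $N\to\infty$ is immaterial. The divergence of the Dyson series noted in Ref. [8] therefore does not affect observables.

Letting $g_i\to\infty$ in Eq. (7) identifies $b_1$. For defects,

$$n_0-n=\tau_Q^{1/2}\Big[\sqrt{\frac\pi2}\sum_q\frac{\Gamma_q}{\sqrt q}+O(\tau_Q^{1/2}+y^{-3/2})\Big].\tag{14}$$

For the Ising model, Appendix C gives

$$b_1=-\frac{\sqrt\pi}4,\qquad b_2=-\frac\pi8p_3,\qquad b_3=\frac{\sqrt\pi}4\Big[\kappa(2\zeta-1-p_4)-\frac{\zeta-1+p_4}2\Big],\tag{15}$$

with $\kappa=\pi/8-(\ln2)/4$. Table I evaluates this formula.

| Lattice | $\zeta$ | $p_3$ | $p_4$ | $b_2$ | $b_3$ |
|---|---|---|---|---|---|
| Chain | 2 | 0 | 0 | 0 | 0.070 |
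| Honeycomb | 3 | 0 | 0 | 0 | 0.043 |
| Square | 4 | 0 | 2 | 0 | −0.622 |
| Cubic | 6 | 0 | 4 | 0 | −1.313 |
| Triangular | 6 | 2 | 4 | $-\pi/4$ | −1.313 |

*Table I. PS coefficients of the Ising model.*

For the chain, $b_3$ agrees with the momentum integral of the free-fermion expansion in Ref. [6], which is an independent check. It differs from the value $0.079$ of Ref. [5]. The terms of order $g_i^{-2}$ in the PS formula of Ref. [5] are excluded by Eq. (13).

The error in Eq. (13) cannot be improved. Take the Ising model and let $g_i\to\infty$ at fixed large $y$. Equations (10) and (11) show that the error is then $[\sin2y+O(1/y)]/(16g_i^3\tau_Q)$.

### D. Turning points

We take $\mathcal O=\mathcal N$, with $\sum_q\Gamma_q$ bounded away from zero. The constants here may depend on that bound.

*1. From the S to the PS regime.* Define $\tau_Q^{\rm S}$ as the first quench time at which $n_0-n$ reaches twice its sudden value. On bounded ranges of $y$, Eq. (7) gives $g_i(n_0-n)=-F_1(y)+O(1/g_i)$. The function $-F_1$ is unbounded and has a positive derivative for $y>0$. Therefore

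$$\tau_Q^{\rm S}=\frac{y_*+O(1/g_i)}{g_i^2},\tag{16}$$

where $y_*$ is the unique root of $F_1(y_*)=2F_1(0)$. For the Ising model $y_*\approx1.40$ on every graph. Intersecting the two asymptotes, as in Ref. [5], changes only the prefactor.

Equation (1) thus fails at large $g_i$ whenever $z\nu\ne1$. On the square lattice, where $z\nu\approx0.63$, it predicts the exponent $1.63$ in place of $2$. This does not affect the scaling theories for quenches inside the critical region [3,4].

*2. The end of the PS regime.* Equation (14) holds with small relative error up to a quench time independent of $g_i$ and $N$. The square-root law must also fail by a time of order one, because $|n|\le J$. The PS window is therefore $g_i^{-2}\ll\tau_Q\ll1$ throughout this class of models.

## V. Kink statistics and kink-kink correlation

Convergence extends to the full counting statistics. For $g_i=\infty$, Appendix B3 shows that

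$$G(\lambda,\theta)=N^{-1}\ln\langle e^{\theta\mathcal O}\rangle,\qquad \lambda=\sqrt{\tau_Q},\tag{17}$$

is analytic and bounded by $C$ for complex $|\lambda|,|\theta|<c_0$. Every cumulant per site is thus a convergent series in $\sqrt{\tau_Q}$, with a common lower bound on the radius.

Let $\mathcal K$ and $\mathcal K'$ be the kink operators $(1-\sigma_i^x\sigma_j^x)/2$ of two bonds a distance $R$ apart. If every term of $V$ has diameter at most $r_0$, the same appendix gives, for $g_i=\infty$ and $\tau_Q\le\tau_0$,

$$|\langle\mathcal K\mathcal K'\rangle-\langle\mathcal K\rangle\langle\mathcal K'\rangle|\le C\,(\tau_Q/\tau_0)^{R/(2r_0)}.\tag{18}$$

The decay is at least exponential, with a length of at most $2r_0/\ln(\tau_0/\tau_Q)$.

At finite $g_i$, Eqs. (7) and (13) apply to site-averaged correlators. For adjacent bonds of the chain, Eq. (C3) gives the connected correlator across the whole crossover:

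$$C_1^{\rm KK}=\frac{2\cos2y-\operatorname{Re}[\mathcal F(2y)^2]}{32g_i^2}+O(\varepsilon^3).\tag{19}$$

## VI. Coherent many-body oscillation

Let the Ising model on a triangle-free graph evolve at $g=0$ for $t>0$. Then $\sigma_j^z(t)=\sigma_j^ze^{-2itV_j}$, where $V_j$ collects the bonds at $j$. The observable $\sum_j\sigma_j^z(t)$ is $(\zeta+1)$-body, with a norm bounded uniformly in $t$.

In $|0\rangle$ the variables $\sigma_j^x$ are independent random signs. Averaging over them gives $n_0=\cos^\zeta2t$ and $\Gamma_2=\frac i2\,dn_0/dt$. Equation (8) then yields the site-averaged magnetization

$$\langle\sigma^z(t)\rangle=\cos^\zeta[2(t+t_0)]+O(\varepsilon^2),\qquad t_0=\frac{\operatorname{Im}\mathcal F(2y)}{4g_i},\tag{20}$$

uniformly in $t$. To leading order the ramp only shifts the oscillation. The shift is $g_i\tau_Q/2$ in the S regime and $\sqrt{\pi\tau_Q}/4$ in the PS regime.

## VII. Summary

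The S and PS regimes require neither integrability nor a critical point. They occur for general few-body spin interactions and are joined by the function $\mathcal F$, with a turning point proportional to $g_i^{-2}$. In the PS regime the defect density is a convergent series in $\sqrt{\tau_Q}$, up to an error of order $g_i^{-3}\tau_Q^{-1}$.

We have not optimized the constants, and the guaranteed value of $\tau_0$ is small. The KZ regime of interacting systems lies outside these methods, as do couplings that are not absolutely summable.

## Appendix A: Solution in a dressed frame

Put $\lambda=\sqrt{\tau_Q}$, $s=t/\lambda$, $x=g_i\lambda=\sqrt y$ and $\langle s\rangle=\max(1,|s|)$. The Schrödinger equation becomes

$$i\partial_s\psi=(-2sZ+\lambda V)\psi,\qquad -x\le s\le0.\tag{A1}$$

### 1. Elementary bounds

Monomials with disjoint supports commute. Since $a_ja_j^\dagger=1-a_j^\dagger a_j$, the commutator of monomials with supports $Y,Y'$ is a signed sum of at most $2^{|Y\cap Y'|+1}$ monomials supported in $Y\cup Y'$. Summing over overlapping pairs gives

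$$\|[W,W']\|_\ell\le6\|W\|_{\ell+2}\|W'\|_{\ell+2}.\tag{A2}$$

For $k$-body $W$ and $k'$-body $W'$, the same count gives $\|[W,W']\|_0\le2^{k+1}(k+k'+1)\|W\|_0\|W'\|_0$. Iterating this for $3k$-body operators, we find for $\ell\le6$

$$\|\mathrm{ad}_{W_1}\cdots\mathrm{ad}_{W_p}W_0\|_\ell\le p!\,C^{p+1}\prod_{m=0}^p\|W_m\|_0.\tag{A3}$$

For a normalized state $\phi$, define $\delta^2=\langle Z\rangle/N$. Each nonconstant monomial has a site $j$ in its support with $|\langle a_A^\dagger a_B\rangle|\le\|a_j\phi\|$. By the Cauchy-Schwarz inequality,

$$|\langle W\rangle-w_{\emptyset\emptyset}|\le N\|W\|_0\,\delta.\tag{A4}$$

If $[D,Z]=0$, all monomials of $D$ have $|A|=|B|$. The nonconstant ones obey $|\langle a_A^\dagger a_B\rangle|\le\|a_i\phi\|\|a_j\phi\|$ with $i\in A$ and $j\in B$. Hence

$$|\langle D\rangle-d_{\emptyset\emptyset}|\le N\|D\|_0\,\delta^2.\tag{A5}$$

Finally, let $i\partial_s\phi=W\phi$ with $W$ Hermitian. Applying Eq. (A4) to $i[W,Z]$, which has no constant term, gives

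$$\delta(s_2)\le\delta(s_1)+\frac12\int_{s_1}^{s_2}\|[Z,W]\|_0\,ds.\tag{A6}$$

### 2. The transformation

Let $\phi=e^S\psi$ with $S=\sum_{m=1}^3\lambda^mS_m(s)$, and put $K=i\partial_sS+2s[Z,S]=\sum_m\lambda^mK_m$. Then $\phi$ evolves with

$$\tilde H=-2sZ+\lambda e^{\mathrm{ad}_S}V+\sum_{p\ge0}\frac{\mathrm{ad}_S^pK}{(p+1)!}.$$

For $m\le3$, the coefficient of $\lambda^m$ is $K_m+G_m$. Here $G_1=V$, and $G_m$ is a sum of nested commutators of $V$ and of the $S_{m'},K_{m'}$ with $m'<m$.

Write $W^{(q)}$ for the part of $W$ with $|A|-|B|=q$. We set $S_m^{(0)}=0$ and require

$$K_m^{(q)}=(i\partial_s+2sq)S_m^{(q)}=-G_m^{(q)},\qquad q\ne0.\tag{A7}$$

For each solution used below, $S_m$ is $mk$-body. It is also anti-Hermitian, because $-S_m^{(q)\dagger}$ solves the equation for $-q$. We obtain

$$\tilde H=-2sZ+D+\mathcal R,\qquad D=\sum_{m\le3}\lambda^mG_m^{(0)},\qquad [D,Z]=0.$$

Suppose that at a given $s$, for some $\rho>0$,

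$$\|S_m\|_0\le C\rho^m,\qquad\|K_m\|_0\le C\rho^{m-1}\qquad(m\le3).\tag{A8}$$

By Eq. (A3), the series for $\tilde H$ and $e^{\mathrm{ad}_S}\mathcal O$ then converge geometrically for small $\lambda\rho$. In particular,

$$\|D\|_6\le C\lambda,\qquad\|\mathcal R\|_6\le C\lambda^4\rho^3.\tag{A9}$$

### 3. Three solutions of Eq. (A7)

*The static solution $S^{\rm st}$.* Dropping $\partial_s$ throughout gives the Schrieffer-Wolff transformation of the instantaneous Hamiltonian. It has $S_m^{\rm st}\propto|s|^{-m}$, so Eq. (A8) holds with $\rho=1/|s|$.

At $s=-x$, the dressed ground state has an energy no larger than that of $|0\rangle$. Equations (A4), (A5) and (A9) then give $(2x-C\lambda)\delta^2\le C\lambda^4x^{-3}\delta$. For large $g_i$ this means

$$\delta^{\rm st}\le Cg_i^{-4}.\tag{A10}$$

*The decaying solution $S^\infty$.* Say that a function has order $m$ if its $p$th derivative is bounded by $C_p\langle s\rangle^{-m-p}$ for every $p$. If $f$ has order $m\ge0$, the equation $(i\partial_s+2sq)w=-f$ has a unique solution vanishing at $-\infty$. This solution has order $m+1$, and $w=-f/(2sq)+O(|s|^{-m-3})$ for $s\le-1$.

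To see this, iterate $w\mapsto-(f+i\partial_sw)/(2sq)$ a number $P$ of times on $s\le-1$, starting from zero. The residual $f_P$ has order $m+2P$. It is removed by adding

$$i\int_{-\infty}^se^{iq(s^2-s'^2)}f_P(s')\,ds'=O(|s|^{1-m-2P}).$$

By the differential equation, each derivative of this correction costs at most one power of $|s|$, and $P$ is arbitrary. Uniqueness holds because homogeneous solutions have constant modulus. The extension to $[-1,0]$ is immediate.

By induction, $S_m^\infty$ has order $m$, while $G_m^\infty$ and $K_m^\infty$ have order $m-1$. Thus Eq. (A8) holds with $\rho=1/\langle s\rangle$. The same induction gives $G_m^\infty-G_m^{\rm st}=O(|s|^{-m-1})$ and

$$\|S_m^\infty-S_m^{\rm st}\|_0\le C|s|^{-m-2},\qquad s\le-1.\tag{A11}$$

*The matched solution $S^x$.* This solution equals $S^{\rm st}$ at $s=-x$, so that

$$S_m^{(q)}(s)=e^{iq(s^2-x^2)}S_m^{{\rm st}(q)}(-x)+i\int_{-x}^se^{iq(s^2-s'^2)}G_m^{(q)}(s')\,ds'.\tag{A12}$$

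For $x\le1$, induction gives Eq. (A8) with $\rho=1/x$. For $x\ge1$ we claim that, on $[-x,0]$,

$$\|K_m^x-K_m^\infty\|_0\le Cx^{m-5},\qquad\|S_m^x-S_m^\infty\|_0\le Cx^{m-4}.$$

Indeed, $G_m$ is multilinear in bounded factors of lower index, whose differences are $O(x^{m-5})$. This gives the first bound. Integrating over a length $x$ and adding the initial difference (A11) gives the second. Since $m\le3$, Eq. (A8) holds with $\rho=\langle s\rangle^{-1}+x^{-1/3}$.

### 4. Proof of Eqs. (7) and (8)

Use $S^x$, and let $\lambda^mf_m(x)$ be the terms in the expansion of $N^{-1}\langle0|e^{\mathrm{ad}_{S(0)}}\mathcal O|0\rangle$. By Eq. (A8), $|f_m|\le C(1+1/x)^m$ for $m\le3$. Set $F_m(y)=x^mf_m(x)$. Equation (7) is then trivial unless $\varepsilon$ is small, which we now assume.

For both ranges of $x$ we have $\lambda^4\int_{-x}^0\rho^3ds\le C\varepsilon^4$. Equations (A6), (A9) and (A10) therefore give $\delta(0)\le C\varepsilon^4$. By Eq. (A4), $n$ equals the vacuum expectation above up to $O(\varepsilon^4)$. Its terms beyond third order sum to $O(\varepsilon^4)$. This proves Eq. (7).

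For $q>0$, Eq. (A12) gives $\lambda S_1^{(q)}(0)=V^{(q)}\mathcal F(qy)/(2qg_i)$. Inserting this into $\langle0|[S_1,\mathcal O]|0\rangle=-2\operatorname{Re}\langle0|\mathcal OS_1|0\rangle$ proves Eq. (8).

### 5. Proof of Eq. (12)

Put $h=1/g_i$ and $u=g/g_i$. The propagator $U$ is generated by $y(2uZ+hV)$ over a unit interval. By Eq. (A3), the nested-commutator series of $e^{S^{\rm st}}U^\dagger\mathcal NUe^{-S^{\rm st}}$ is a power series in $(y,h)$, bounded in $\|\cdot\|_0$ for complex $|y|,|h|\le c_0$.

By Eqs. (A4) and (A10), $n$ equals the constant term of this operator per site, up to $O(h^4)$. Through first order in $h$, that term is $n_0+hF_1(y)$, by comparison with Eq. (7). Hence $e(y)=n-n_0-hF_1(y)$ is analytic and $O(h^2)$ for $|y|\le c_0$.

The term of $n$ linear in $y$ is proportional to $\langle[Z,V]\rangle$, which vanishes in an eigenstate of $H(g_i)$. Also $F_1'(0)=0$, because the $\Gamma_q$ are real. Cauchy's estimate gives $e(y)-e(0)=O(y^2h^2)$ for $y\le c_0/2$. For $c_0/2\le y\le1$ the same bound follows from Eq. (7). Equation (10) completes the proof.

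### 6. The ramp from infinite field

Now use $S^\infty$, with $\lambda$ small and $x\ge1$. At $s=-x$, interpolate linearly from $S^{\rm st}$ to $S^\infty$. By Eqs. (A3) and (A11), the Hermitian generator of this change of frame is $O(\lambda x^{-3})$ in $\|\cdot\|_6$. Applying Eq. (A6), first to the interpolation and then to the ramp, gives

$$\delta(-x)\le C\lambda x^{-3},\qquad\delta(s)\le C\lambda x^{-3}+C\lambda^4\langle s\rangle^{-2}.\tag{A13}$$

At fixed $N$, the state $\psi(s)$ is thus within $O(1/|s|)$ of a multiple of $|0\rangle$, for every $x\ge|s|\ge1$. By unitarity, the solutions converge up to phases as $x\to\infty$. We call the limit $\psi^\infty$. Its dressed form $\phi^\infty=e^{S^\infty}\psi^\infty$ has $\delta\le C\lambda^4$.

## Appendix B: Convergence and dependence on the initial field

### 1. Cluster amplitudes

A vector with nonzero component $\chi_0$ along $|0\rangle$ can be written uniquely as $\chi_0e^T|0\rangle$, with $T=\sum_{X\ne\emptyset}c_Xa_X^\dagger$ [11]. Put $\beta_\ell=\|[Z,T]\|_\ell$. For any $W$, define $f_X$ by $e^{-T}We^T|0\rangle=\sum_Xf_Xa_X^\dagger|0\rangle$. If $\beta_\ell\le1$, then

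$$\max_j\sum_{X\ni j}e^{\ell|X|}|f_X|\le3\|W\|_{\ell+2}.\tag{B1}$$

To prove this, take a monomial of $W$ with support $Y$. Only clusters meeting $Y$ survive the conjugation, and their total weight $\sum e^{\ell|X|}|c_X|$ is at most $|Y|$. Expand both exponentials. Each term is a multiple of one basis vector, whose flipped sites lie in $Y$ or in the clusters used. The cluster weights sum to at most $e^{2|Y|}$.

The terms with $j\in Y$ therefore contribute at most $\|W\|_{\ell+2}$. The terms with $j$ in one of the clusters contribute at most $2\sum_{X\ni j}e^{\ell|X|}|c_X|\,|X|\,\|W\|_{\ell+2}\le2\|W\|_{\ell+2}$. This proves Eq. (B1). It has two consequences, in which $W$ need not be Hermitian.

**(i) Damped evolution.** *Let $\partial_r\chi=-[\gamma(r)Z+W(r)]\chi$ start from $|0\rangle$, with $\int\max(0,1-\operatorname{Re}\gamma)\,dr\le3$. Let $\bar W$ have the coefficients $\sup_r|w_{AB}(r)|$. If $\|\bar W\|_{\ell+8}\le1/6$, then $\chi_0$ never vanishes and $\beta_\ell\le3\|\bar W\|_{\ell+8}$.*

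First suppose that $\operatorname{Re}\gamma\ge1$ and $\|\bar W\|_{\ell+2}\le1/6$. While $\chi_0\neq0$,

$$\partial_rc_X=-\gamma|X|c_X-f_X,\qquad\partial_r\chi_0=-f_\emptyset\chi_0.\tag{B2}$$

Thus $|X|\sup|c_X|\le\sup|f_X|$, with suprema over the elapsed time. The proof of Eq. (B1) is termwise, so it applies to these suprema. It shows that $\beta_\ell\le1$ implies $\beta_\ell\le3\|\bar W\|_{\ell+2}\le1/2$. By continuity this bound persists. Then $f_\emptyset$ stays bounded, and $\chi_0$ cannot vanish.

In general, let $\omega(r)=\int^r\max(0,1-\operatorname{Re}\gamma)\le3$. Apply the first case to $e^{-\omega Z}\chi$, with $\ell+3$ in place of $\ell$. The conjugation multiplies each coefficient of $W$ by at most $e^{3|Y|}$. Undoing it multiplies $c_X$ by at most $e^{3|X|}$. This proves (i).

**(ii) Stable gap.** *If $\|W\|_2\le1/6$, then $Z+W$ has a simple eigenvalue $E$ with $|E|\le N/6$. Every other eigenvalue has real part at least $\operatorname{Re}E+2/3$.*

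By Eq. (B1), the map $c_X\mapsto-f_X/|X|$ preserves the ball $\beta_0\le1$. Brouwer's theorem gives a fixed point. For this $T$, the operator $\hat H=e^{-T}(Z+W)e^T$ satisfies $\hat H|0\rangle=E|0\rangle$, with $|E|=|f_\emptyset|\le N\|W\|_2$. Furthermore,

$$\hat Ha_X^\dagger|0\rangle=(E+|X|)\,a_X^\dagger|0\rangle+[e^{-T}We^T,a_X^\dagger]|0\rangle.$$

Only monomials meeting $X$ contribute to the last vector, so the moduli of its components sum to at most $2|X|\|W\|_2\le|X|/3$. Gershgorin's theorem, applied to the block $X\ne\emptyset$, proves (ii).

### 2. Rotation of the time contour

Solutions of Eq. (A1) are entire functions of time. Fix a real $s\le0$. Start from $|0\rangle$ at the point $s_L=s-Le^{-i\pi/4}$, and follow the ray $s+re^{-i\pi/4}$ for $-L\le r\le0$. Along this ray,

$$\partial_r\chi=-\big[(2|r|+2|s|e^{i\pi/4})Z+\mu V\big]\chi,\qquad\mu=\lambda e^{i\pi/4}.\tag{B3}$$

Call the final vector $\chi_L(s)$. The same vector is reached by descending vertically from $s_L$ to $-x=s-L/\sqrt2$ and then following the real axis.

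On the vertical segment $\operatorname{Re}\gamma=2x$. After rescaling $r$ by $2x$, (i) shows that the vector at $-x$ is proportional to $|0\rangle+O(1/x)$ at fixed $N$. The same is true of the ground state at $-x$. For real $\lambda$ the remaining evolution is unitary. Hence, for small $\lambda>0$, the normalized vector $\chi_L(s)$ tends to $\psi^\infty(s)$ up to a phase.

### 3. Analyticity and clustering

Let $U_-$ be the propagator of Eq. (B3) at $s=0$. Let $U_+$ be generated by $-(2rZ+\lambda e^{-i\pi/4}V)$ on $0\le r\le L$, so that $U_+=U_-^\dagger$ for real $\lambda$. For a monomial $\mathsf m$ on at most $\max(k,4)$ sites, consider the entire function

$$\Xi_L(\lambda,\theta,\xi)=\langle0|U_+e^{\theta\mathcal O}e^{\xi\mathsf m}U_-|0\rangle.$$

Regard the two insertions as unit time intervals with $\gamma=0$. The integral in (i) is then at most $5/2$. Hence $\Xi_L\ne0$ for $|\lambda|,|\theta|,|\xi|\le c_0$.

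Either $\mathsf m^2=0$ or $\mathsf m^2=\mathsf m$. Thus $e^{\xi\mathsf m}=1+\xi'\mathsf m$, where $\xi'$ covers a disc of fixed radius about zero. Define $\langle\mathsf m\rangle_{\lambda,\theta}$ by

$$\Xi_L(\lambda,\theta,\xi)/\Xi_L(\lambda,\theta,0)=1+\xi'\langle\mathsf m\rangle_{\lambda,\theta}.$$

The absence of zeros forces $|\langle\mathsf m\rangle_{\lambda,\theta}|\le C$. Summing over the monomials of $\mathcal O$ gives $|\partial_\theta\ln\Xi_L(\lambda,\theta,0)|\le CN$.

The analytic functions $N^{-1}\ln[\Xi_L(\lambda,\theta,0)/\Xi_L(\lambda,0,0)]$ are therefore bounded uniformly in $L$ and $N$. For small $\lambda>0$ and real $\theta$ they converge to $G(\lambda,\theta)$. By Montel's theorem and the identity theorem they converge on the whole polydisc. This proves the statement about Eq. (17). At $g_i=\infty$ we have $n=\partial_\theta G(\lambda,0)$, so Cauchy's estimate gives the series in Eq. (13) with $|b_m|\le C^m$.

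The connected correlator in Eq. (18) is likewise analytic and bounded for $|\lambda|<c_0$. At finite $L$, each contribution of order $\lambda^m$ involves at most $m$ terms of $V$ and is unchanged if all other terms are deleted. If $mr_0<R$, the remaining terms cannot link the two bonds. The system then factorizes, and the contribution vanishes. Schwarz's lemma gives Eq. (18).

### 4. Finite initial field

It remains to bound the error in Eq. (13) by $C\lambda x^{-3}$. For $x\le1$, both $n$ and the series are $n_0+O(1/g_i)$, which suffices. For $x\ge1$ we work in the frame $S^\infty$ and count excitations relative to $\phi^\infty$.

*Cluster amplitudes of $\phi^\infty$.* Rescale $r$ by $\langle s\rangle$ in Eq. (B3), and append a unit interval that generates $e^{S^\infty(s)}$. By (i), the amplitudes of $e^{S^\infty}\chi_L(s)$ are analytic for $|\lambda|<c_0\langle s\rangle$, with $\beta_6\le1$. By Vitali's theorem they converge as $L\to\infty$. For small $\lambda>0$ the limits are the amplitudes of $\phi^\infty(s)$.

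Since $\delta\le C\lambda^4$, these amplitudes vanish through third order in $\lambda$. Schwarz's lemma gives the first of the bounds

$$\beta_6\le C\lambda^4\langle s\rangle^{-4},\qquad\|\partial_sT\|_4\le C\lambda^4\langle s\rangle^{-3}.\tag{B4}$$

The second follows from $i\partial_sc_X=-2s|X|c_X+f_X$ with $W=D+\mathcal R$, together with Eqs. (A9) and (B1). Every contribution of $D$ to $f_X$ with $X\neq\emptyset$ contains a factor of $T$, because $D|0\rangle\propto|0\rangle$.

*A counting operator.* Define

$$T_j=\sum_{X\ni j}c_Xa^\dagger_{X\setminus j},\qquad d_j=a_j-(1-a_j^\dagger a_j)T_j,\qquad Q=\sum_jd_j^\dagger d_j.$$

Writing $e^T=(1+a_j^\dagger T_j)\,e^{T-a_j^\dagger T_j}$ shows that $d_j\phi^\infty=0$. Thus $Q\ge0$ and $Q\phi^\infty=0$. Explicitly,

$$Q-Z=-[Z,T]-[Z,T]^\dagger+\sum_j(1-a_j^\dagger a_j)T_j^\dagger T_j.$$

Counting overlapping pairs as for Eq. (A2), and using Eq. (B4), gives $\|Q-Z\|_4\le C\lambda^4\langle s\rangle^{-4}$ and $\|\partial_sQ\|_2\le C\lambda^4\langle s\rangle^{-3}$. We choose $\tau_0$ so small that $\|Q-Z\|_2\le1/12$.

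*Growth of $\langle Q\rangle$.* In the actual dressed state $\phi$ we have $\partial_s\langle Q\rangle=\langle W\rangle$, where

$$W=\partial_sQ+i[\tilde H,Q]=\partial_sQ+i[\mathcal R,Z]+i[\tilde H,Q-Z].$$

Equation (A2) gives $\|W\|_2\le C\lambda^4\langle s\rangle^{-3}$. Differentiating $Q\phi^\infty=0$ gives $W\phi^\infty=0$.

For real $\theta$ with $|\theta|\,\|W\|_2\le1/12$, the operator $Q+\theta W$ has the eigenvalue zero. By (ii), its lowest eigenvalue is either zero or at most $-2/3$. That eigenvalue is continuous in $\theta$ and vanishes at $\theta=0$, so it vanishes throughout. It follows that $W\le12\|W\|_2\,Q$.

Since $\|W\|_2$ is integrable in $s$, Grönwall's inequality applies. With Eqs. (A13) and (B4),

$$\langle Q\rangle_{s=0}\le C\langle Q\rangle_{s=-x}\le CN(\delta^2+\beta_0^2)_{s=-x}\le CN\lambda^2x^{-6}.\tag{B5}$$

*Return to the observable.* At $s=0$, let $\tilde{\mathcal O}=e^{\mathrm{ad}_S}\mathcal O$, which satisfies $\|\tilde{\mathcal O}\|_2\le C$. By (ii), the lowest eigenvalue $E(\theta)$ of $Q+\theta\tilde{\mathcal O}$ continues analytically to a disc of fixed radius, where $|E|\le N/6$. It has $E(0)=0$ and $E'(0)=\langle\tilde{\mathcal O}\rangle_{\phi^\infty}$. Cauchy's estimate and the variational principle give, for small real $\theta$,

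$$\langle Q\rangle_\phi+\theta\big(\langle\tilde{\mathcal O}\rangle_\phi-\langle\tilde{\mathcal O}\rangle_{\phi^\infty}\big)\ge-CN\theta^2.$$

Take $\theta=\pm\lambda x^{-3}$ and use Eq. (B5). The two values of $n$ then differ by at most $C\lambda x^{-3}=C/(g_i^3\tau_Q)$. This completes the proof of Eq. (13).

## Appendix C: Coefficients for the Ising model

Equations (7) and (13) control the remainders uniformly, so their coefficients can be computed by perturbation theory at fixed $N$. Take $V=-\sum_{i<j}J_{ij}\sigma_i^x\sigma_j^x$. In the sums below, $l$ and $m$ differ from $i$, from $j$ and from each other. Put

$$M_{ij}=\sum_lJ_{il}J_{lj},\qquad P_{ij}=\sum_{l,m}J_{il}J_{lm}J_{mj},\qquad\Sigma_{ij}=J_{ij}\sum_l(J_{il}^2+J_{jl}^2).$$

Only even clusters occur. Connecting four sites takes three bonds, so clusters larger than pairs are $O(\lambda^3)$. The pair amplitudes obey $i\partial_sc_{ij}=-4sc_{ij}-\lambda\Lambda_{ij}$, where

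$$\begin{aligned}\Lambda_{ij}={}&J_{ij}+\sum_l(J_{il}c_{lj}+J_{jl}c_{il})+\sum_{l,m}c_{il}J_{lm}c_{mj}\\&-c_{ij}\Big[J_{ij}c_{ij}+\sum_l(J_{il}c_{il}+J_{jl}c_{jl})\Big]+O(\lambda^3).\end{aligned}\tag{C1}$$

Expanding the normalized expectation value in $e^T|0\rangle$ gives

$$\begin{aligned}\langle\sigma_i^x\sigma_j^x\rangle=2\operatorname{Re}\Big\{&c_{ij}+\sum_lc_{il}^*c_{lj}+\sum_{l,m}c_{il}c_{lm}^*c_{mj}\\&-c_{ij}\Big[|c_{ij}|^2+\sum_l(|c_{il}|^2+|c_{jl}|^2)\Big]\Big\}+O(\lambda^4).\end{aligned}\tag{C2}$$

*Finite $g_i$.* Write $c_{ij}=e^{2is^2}(\lambda J_{ij}h_1+\lambda^2M_{ij}h_2+\cdots)$. Then $h_1'=ie^{-2is^2}$ and $h_2'=2ih_1$. The initial ground state satisfies $4xc_{ij}=\lambda\Lambda_{ij}$, so $h_1(-x)=e^{-2iy}/(4x)$ and $h_2(-x)=e^{-2iy}/(8x^2)$.

Integration by parts gives $\int_{-x}^0h_1\,ds=1/4$. Hence $h_1(0)=\mathcal F(2y)/(4x)$ and $h_2(0)=e^{-2iy}/(8x^2)+i/2$. Through second order,

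$$\langle\sigma_i^x\sigma_j^x\rangle=J_{ij}\frac{\operatorname{Re}\mathcal F(2y)}{2g_i}+M_{ij}\frac{|\mathcal F(2y)|^2+2\cos2y}{8g_i^2}.\tag{C3}$$

This gives Eqs. (11) and (19).

*Infinite $g_i$.* On the ray of Eq. (B3) with $s=0$, the equation is $\partial_rc_{ij}=-4|r|c_{ij}+\mu\Lambda_{ij}$. Let $u=|r|$, and define

$$(\mathcal If)(u)=\int_u^\infty e^{2(u^2-v^2)}f(v)\,dv,\qquad h=\mathcal I1.$$

As $L\to\infty$, iteration of Eq. (C1) gives, through third order,

$$c_{ij}=\mu J_{ij}h+2\mu^2M_{ij}\,\mathcal Ih+\mu^3\big[2(2P_{ij}+\Sigma_{ij})\,\mathcal I^2h+(P_{ij}-\Sigma_{ij}-J_{ij}^3)\,\mathcal I(h^2)\big].$$

At $u=0$ we have $\mathcal I^ph=\int_0^\infty v^pe^{-2v^2}dv/p!$. For $p=0,1,2$ this equals $h_0=\sqrt{\pi/8}$, $1/4$ and $h_0/8$. The remaining integral is

$$\mathcal I(h^2)\big|_{u=0}=\frac{\pi}{8\sqrt2}\int_0^\infty e^{v^2}\operatorname{erfc}^2v\,dv=\frac{h_0\ln2}4.$$

Here we used the polar-coordinate identity $\operatorname{erfc}^2v=\frac4\pi\int_0^{\pi/4}e^{-v^2/\sin^2\varphi}d\varphi$. It reduces the integral over $v$ to $\frac2{\sqrt\pi}\int_0^{\pi/4}\tan\varphi\,d\varphi=\ln2/\sqrt\pi$.

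Now insert these values into Eq. (C2), using $\operatorname{Re}\mu^2=0$ and $\operatorname{Re}\mu^3=-\lambda^2\operatorname{Re}\mu=-\lambda^3/\sqrt2$. The result is

$$\langle\sigma_i^x\sigma_j^x\rangle=\frac{\sqrt\pi}2\lambda J_{ij}+\frac\pi4\lambda^2M_{ij}+\frac{\sqrt\pi}2\lambda^3\Big[\frac{2P_{ij}+\Sigma_{ij}}4+\kappa(P_{ij}-\Sigma_{ij}-J_{ij}^3)\Big]+O(\lambda^4).\tag{C4}$$

On a regular graph with unit couplings, the bond averages of $M_{ij}$, $P_{ij}$ and $\Sigma_{ij}$ are $p_3$, $p_4$ and $2(\zeta-1)$. This gives Eq. (15).
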